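# A bivariant Chern character and the Hochschild fundamental class of a perfect map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso, Jeremías and Lipman constructed the Hochschild fundamental class of a flat map, proved it transitive, and proposed extending it to maps of finite Tor-dimension. We obtain this extension from a stronger theorem. For every separated map essentially of finite type between noetherian schemes, each relatively perfect complex has a bivariant Hochschild Chern character. This character is additive, multiplicative, and compatible with proper pushforward and Tor-independent base change. The results hold in every characteristic, and also for topological Hochschild homology.

## 1. Introduction

### Previous results

Let $S$ be a noetherian scheme. For a **flat** map $f:X\to Y$ of separated $S$-schemes essentially of finite type, [AJL2] constructs a fundamental class
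$$c_f:\delta_X^*\delta_{X*}f^*\longrightarrow f^!\delta_Y^*\delta_{Y*}.$$
Its main theorem [AJL2, Theorem 3.1] is the transitivity of $c$. It also proves flat base change [AJL2, Theorem 5.1]. Thus $c$ orients the flat maps in the bivariant Hochschild theory of [AJL1].

That theory contains all *perfect* maps, meaning maps of finite Tor-dimension, such as regular immersions and arbitrary maps between smooth $S$-schemes. The extension of $c$ to them is proposed in [AJL2, §0.6].

Other work gives an affine formula for the class [ILN] and identifies it with Verdier's isomorphism in the smooth case [LN]. Both concern flat maps. Hochschild classes of coherent sheaves over a fixed base, and their proper pushforwards, are treated in [KS] for complex manifolds and in [BN] in characteristic zero. For proper perfect $f$, a transfer on Hochschild homology also comes from functoriality in the category of perfect complexes. To my knowledge, neither the extension of $c$ to all perfect maps nor the product formula of Theorem A was previously established.

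### Setting

All functors are derived. We write $D(X)$ for the stable ∞-category of quasi-coherent complexes. Equalities of maps are meant in its homotopy category. Products and fibre products are taken in spectral schemes [SAG], and $\times^{\rm cl}$ denotes the ordinary fibre product.

Fix a noetherian scheme $B$, and let $\mathsf S$ be the category of separated $B$-schemes essentially of finite type. Fix a factorization $B\to P\to B\times B$ of the diagonal, with $P$ a quasi-compact quasi-separated spectral scheme. For $X\in\mathsf S$ put
$$X^2=(X\times X)\times_{B\times B}P,\qquad \mathbf H_X=\delta_X^*\delta_{X*},\qquad \mathcal H_X=\mathbf H_X\mathcal O_X,$$
where $\delta_X:X\to X^2$ is the diagonal. There are three main cases.

- **(a)** $P=B=S$. Then $\mathcal H_X$ is the derived Hochschild complex of $X/S$. It is the complex of [AJL1, AJL2] when $X$ is flat over $S$.
- **(b)** $B$ is separated and essentially of finite type over $S$, and $P=B\times_S^{\rm cl}B$. For $X$ flat over $B$ we have $X^2=X\times_S^{\rm cl}X$, so $\mathcal H_X$ is the pre-Hochschild complex of [AJL2].
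- **(c)** $P=B\times B$. Then $\mathcal H_X$ is the sheaf $\mathrm{THH}(\mathcal O_X)$.

For $f:X\to Y$, applying $\delta_X^*$ to the base-change map $f^{2*}\delta_{Y*}\to\delta_{X*}f^*$ gives $f^\sharp:f^*\mathbf H_Y\to\mathbf H_Xf^*$. Its adjoint is $f_\sharp:\mathbf H_Y\to f_*\mathbf H_Xf^*$.

Put $\omega_f=f^!\mathcal O_Y$ and $f^\dagger=\omega_f\otimes f^*$. For perfect $f$, this is the functor called $f^!$ in [AJL2]. For $X\xrightarrow fY\xrightarrow gZ$ there are standard maps, recalled in §2,
$$\kappa:f^\dagger g^\dagger\to(gf)^\dagger,\qquad t:f_*(gf)^\dagger\to g^\dagger\quad(f\text{ proper}).$$
A square in $\mathsf S$
$$\begin{array}{ccc}X'&\xrightarrow{v}&X\\ {\scriptstyle f'}\downarrow&&\downarrow{\scriptstyle f}\\ Y'&\xrightarrow{u}&Y\end{array}\tag{1.1}$$
is *Tor-independent* if it is cartesian in spectral schemes. It then has a base-change map $\beta:v^*f^\dagger\to f'^\dagger u^*$, constructed in §3. For flat $u$ this is the usual one.

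A complex $E\in D^b_{\rm coh}(X)$ is *$f$-perfect* if it has finite Tor-dimension over $Y$.

### New results

**Theorem A.** *For every $f:X\to Y$ in $\mathsf S$ and every $f$-perfect complex $E$, there is a natural transformation*
$$\operatorname{ch}_f(E):\mathbf H_Xf^*\longrightarrow f^\dagger\mathbf H_Y$$
*with the following properties. Here $g:Y\to Z$ is any map in $\mathsf S$.*

1. **Additivity.** *$\operatorname{ch}_f$ is additive on exact triangles.*
2. **Product.** *If $F$ is $g$-perfect, then*
$$\operatorname{ch}_{gf}(E\otimes f^*F)=\kappa\circ f^\dagger\operatorname{ch}_g(F)\circ\operatorname{ch}_f(E)g^*.$$
3. **Pushforward.** *If $f$ is proper and $G$ is $gf$-perfect, then*
$$\operatorname{ch}_g(f_*G)=t\circ f_*\operatorname{ch}_{gf}(G)\circ f_\sharp g^*.$$
4. **Base change.** *For a Tor-independent square (1.1),*
$$\operatorname{ch}_{f'}(v^*E)u^*\circ v^\sharp f^*=f'^\dagger(u^\sharp)\circ\beta\circ v^*\operatorname{ch}_f(E).$$
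5. **Linearity.** *The map $\operatorname{ch}_f(E):\mathcal H_X\to\omega_f\otimes f^*\mathcal H_Y$ is $f^*\mathcal H_Y$-linear.*
6. **Normalization.** *$\operatorname{ch}_{\rm id}(\mathcal O_X)=\mathrm{id}$. In cases (a) and (b), if $f$ is flat and $Y$ is flat over $B$, then $\operatorname{ch}_f(\mathcal O_X)$ is the class $c_f$ of [AJL2].*

**Corollary B.** *For perfect $f$ put $c_f=\operatorname{ch}_f(\mathcal O_X)$. Then for all perfect maps $X\xrightarrow fY\xrightarrow gZ$,*
$$c_{gf}=\kappa\circ f^\dagger c_g\circ c_fg^*.$$
*These classes extend those of [AJL2] and commute with Tor-independent base change.*

The corollary is parts (2), (4) and (6) for structure sheaves. Case (b) with $B=Z$ recovers [AJL2, Theorem 3.1] in full, and with $B=Y$ it recovers [AJL2, Theorem 5.1]. Neither theorem is used in our proof.

On flat $S$-schemes and perfect maps, the operations in (2)–(4) are those of [AJL1, §3.3]. So $c$ orients *every* map of that theory. Moreover, $\operatorname{ch}$ is a Grothendieck transformation, in the sense of [FM], from the bivariant $K$-theory of relatively perfect complexes to that theory. For non-flat maps of non-flat $S$-schemes we use the derived Hochschild complex, and make no claim about the pre-Hochschild complex.

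In §6 we prove that the duality square left open in [AJL2, §4.9] commutes. We also show that Corollary B fails if perfectness is dropped.

We define classes by a coevaluation followed by an evaluation, as in [KS] and [LZ]. The point is to characterize the coevaluation by a single integral identity. That identity survives composition and change of base, and it involves no Hochschild complexes.

## 2. Standard facts

**(F1)** For quasi-compact quasi-separated maps of spectral schemes, pushforward preserves colimits, satisfies the projection formula, and satisfies base change for all cartesian squares [SAG, §§2.5.4, 3.4.2]. We write these isomorphisms as equalities.

Base-change and projection maps are compatible with composition, with pasting of squares, and with each other. See [Li, 3.7.1–3.7.3], whose proofs use only the monoidal adjunctions. Our diagrams of spectral schemes arise by finite limits from diagrams in $\mathsf S$ and the fixed factorization, so they commute coherently.

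**(F2)** The complexes $E\otimes f^*F$, $f_*G$ and $v^*E$ in Theorem A are relatively perfect. If $f$ is essentially smooth, $f$-perfect complexes are perfect [SGA6, III, §4].

**(F3)** Every map $f$ in $\mathsf S$ has a *compactification* $f=\bar fj$, with $\bar f$ proper and $j$ a localizing immersion [Na, Theorem 4.1]. Localizing immersions are flat monomorphisms, stable under composition and base change. They include open immersions and localizations of rings [Na, §2].

**(F4)** There is a pseudofunctor $(-)^!$ on bounded-below complexes. On proper maps it is pseudofunctorially right adjoint to $(-)_*$, and is the restriction of the right adjoint on all of $D$. On localizing immersions it equals $(-)^*$. Consider a cartesian square
$$\begin{array}{ccc}X&\xrightarrow{j}&\bar X\\ {\scriptstyle f}\downarrow&&\downarrow{\scriptstyle \bar f}\\ Y&\xrightarrow{k}&\bar Y\end{array}\tag{2.1}$$
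with $\bar f$ proper and $k$ a localizing immersion. The isomorphism $j^*\bar f^!=f^!k^*$ identifies the counit for $f$ with $k^*$ of the counit for $\bar f$. See [Na, Theorem 5.3] and [AJL2, §2.1.2].

For proper $f$, the counits give $\operatorname{tr}_f:f_*\omega_f\to\mathcal O_Y$ and $t:f_*\omega_{gf}\to\omega_g$.

**(F5)** For bounded-below $K$ there is a canonical map $\chi_f(K):\omega_f\otimes f^*K\to f^!K$. For proper $f$ it is adjoint to $\operatorname{tr}_f\otimes K$. In general it is $j^*\chi_{\bar f}(K)$, for any compactification. It is invertible when $f$ is perfect [Na, 5.8–5.9].

We put $\kappa=\chi_f(\omega_g):\omega_f\otimes f^*\omega_g\to\omega_{gf}$. For perfect maps this gives the pseudofunctoriality isomorphism of [AJL2]. If $f$ and $g$ are proper, the definition gives
$$\operatorname{tr}_{gf}\circ(gf)_*\kappa=\operatorname{tr}_g\circ g_*(\operatorname{tr}_f\otimes\omega_g).\tag{2.2}$$
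The transformations $\kappa$ and $t$ of §1 are obtained from these maps by tensoring.

## 3. Integration with proper supports

A *test scheme* over $Y$ is a spectral $Y$-scheme $T$ whose underlying ordinary scheme is noetherian. For $f:X\to Y$ put $X_T=X\times_YT$. For $A\in D(X)$ and $N\in D(T)$, let $A\boxtimes N\in D(X_T)$ be their external product. A base change of a map is denoted by the same letter, and pullbacks in tensor products are omitted when clear.

For a closed subset $W$, let $D_W$ be the category of complexes vanishing outside $W$. Its inclusion has the right adjoint $\Gamma_W=\Gamma_W\mathcal O\otimes-$. Call $M\in D(X_T)$ *properly supported* if $M\in D_W(X_T)$ for some $W$ universally closed over $T$.

**Lemma 3.1.** *Let $f=\bar fj$ be a compactification, and let $M$ be properly supported. For every $K\in D(\bar X_T)$, restriction is an equivalence of mapping spectra*
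$$\operatorname{map}(j_*M,K)\xrightarrow{\sim}\operatorname{map}(M,j^*K).$$

*Proof.* Since $j$ is a flat monomorphism, base change gives $j^*j_*=\mathrm{id}$. The set $j(W)$ is closed, because $\bar X_T$ is separated over $T$, and $j_*M\in D_{j(W)}$.

Let $C$ be the fibre of $K\to j_*j^*K$. Then $j^*C=0$, so $C$ has zero stalks on $j(W)$. Hence $\Gamma_{j(W)}C=\Gamma_{j(W)}\mathcal O\otimes C$ has zero stalks everywhere. Thus $\operatorname{map}(j_*M,C)=0$, and the claim follows by adjunction. ∎

So every $\alpha:M\to\omega_f\boxtimes N$ has a unique extension $\bar\alpha:j_*M\to\omega_{\bar f}\boxtimes N$. Define
$$\int_f\alpha:\quad f_*M\xrightarrow{\bar f_*\bar\alpha}\bar f_*\omega_{\bar f}\otimes N\xrightarrow{\operatorname{tr}_{\bar f}\otimes N}N.$$
For a fixed compactification, this is a map of mapping spectra, natural in $M$ and $N$.

**Proposition 3.2.** *The integral is independent of the compactification, and satisfies the following rules.*

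- **(I1)** *For $L\in D(T)$, $\int_f(\alpha\otimes L)=(\int_f\alpha)\otimes L$.*
- **(I2)** *For a map $\tau:T'\to T$ of test schemes, $\int_f$ commutes with $\tau^*$. It commutes with $\tau_*$ if $\tau$ is proper on ordinary schemes.*

*Now let $X\xrightarrow fY\xrightarrow gZ$, let $T$ be a test scheme over $Z$, and let $M\in D(X\times_ZT)$ be properly supported over $T$.*

- **(I3)** *For $\alpha:M\to(\omega_f\otimes f^*\omega_g)\boxtimes N$, we have $\int_{gf}\kappa\alpha=\int_g\int_f\alpha$. The inner integral uses the test scheme $Y\times_ZT$.*
- **(I4)** *If $f$ is proper and $\alpha:M\to\omega_{gf}\boxtimes N$, then $\int_g(t\circ f_*\alpha)=\int_{gf}\alpha$.*

*Proof.* First take a square (2.1), with $g=\bar gk$ a compactification. We prove (I4) for the compactifications $\bar X$ and $\bar Y$. Let $\bar t:\bar f_*\omega_{\bar g\bar f}\to\omega_{\bar g}$ be the counit. By (F4), $\bar t\circ\bar f_*\bar\alpha$ restricts to $t\circ f_*\alpha$, so it is the unique extension of that map. Now use $\operatorname{tr}_{\bar g}\circ\bar g_*\bar t=\operatorname{tr}_{\bar g\bar f}$.

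Given two compactifications $\bar X_1,\bar X_2$ of $X\to Y$, let $\bar X$ be the schematic image of $X$ in $\bar X_1\times^{\rm cl}_Y\bar X_2$. Schematic images commute with flat base change, and graphs of maps to separated schemes are closed. Hence $\bar X\times_{\bar X_a}X=X$ for $a=1,2$. The previous paragraph, with the proper map an identity, shows that all three compactifications give the same integral.

To finish (I4), compactify $g=\bar gk$, compactify $kf$, and replace the latter compactification by the schematic image of $X$. The map $X\to\bar X\times_{\bar Y}Y$ is then a schematically dense proper monomorphism, hence an isomorphism. This provides a square (2.1).

For (I1) and (I2), apply the operation in question to $\bar\alpha$. The result extends the correspondingly transformed $\alpha$. The rules follow from uniqueness of extensions and (F1).

For (I3), choose compactifications $g=\bar gk$ and $kf=\bar fj$. Then $f_1:\bar X\times_{\bar Y}Y\to Y$ compactifies $f$. By (F4) and (F5), $\omega_{f_1}$, $\operatorname{tr}_{f_1}$ and $\chi_{f_1}(\omega_g)$ are the restrictions of $\omega_{\bar f}$, $\operatorname{tr}_{\bar f}$ and $\chi_{\bar f}(\omega_{\bar g})$. In particular, $\kappa$ for $(f,g)$ is the restriction of $\kappa$ for $(\bar f,\bar g)$.

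Extend $\alpha$ to $\bar\alpha:j_*M\to(\omega_{\bar f}\otimes\bar f^*\omega_{\bar g})\boxtimes N$. The map
$$(\operatorname{tr}_{\bar f}\otimes1)\circ\bar f_*\bar\alpha:k_*f_*M\longrightarrow\omega_{\bar g}\boxtimes N$$
restricts to $\int_f\alpha$, so it is the extension of that map. Apply $\bar g_*$ and $\operatorname{tr}_{\bar g}$, and use (2.2). ∎

**Proposition 3.3.** *For a Tor-independent square (1.1), there is a map $\beta:v^*\omega_f\to\omega_{f'}$ such that, for all test schemes over $Y'$,*
$$\int_{f'}\beta\alpha=\int_f\alpha.\tag{I5}$$
*For flat $u$ it is the usual base-change isomorphism.*

*Proof.* Compactify $f=\bar fj$ and base change to $X'\xrightarrow{j'}\bar X'\xrightarrow{\bar f'}Y'$. Let $\bar v:\bar X'\to\bar X$ be the projection. Let $\iota:X_0\to\bar X'$ be the underlying ordinary scheme. By Tor-independence, $\iota$ is an isomorphism over $X'$, and $f_0=\bar f'\iota$ compactifies $f'$.

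Let $\omega'$ be the value at $\mathcal O_{Y'}$ of the right adjoint of $\bar f'_*$. It is bounded below, since $\bar f'_*$ has finite cohomological dimension. The maps $u^*\operatorname{tr}_{\bar f}$ and $\operatorname{tr}_{f_0}$ have adjoints
$$\bar v^*\omega_{\bar f}\xrightarrow{b_1}\omega'\xleftarrow{b_0}\iota_*\omega_{f_0}=\mathcal Hom(\iota_*\mathcal O_{X_0},\omega').$$
The cofibre of $b_0$ is $\mathcal Hom(I,\omega')$, where $I$ is the fibre of $\mathcal O_{\bar X'}\to\iota_*\mathcal O_{X_0}$. The spectral scheme $\bar X'$ is noetherian, so $I$ is almost perfect. Therefore $\mathcal Hom(I,\omega')$ commutes with flat pullback. Since $j'^*I=0$, the map $j'^*b_0$ is invertible. Put
$$\beta=(j'^*b_0)^{-1}\circ j'^*b_1.$$
For flat $u$ we have $\iota=\mathrm{id}$, and this is the usual definition [AJL1, §5.8].

The maps $b_1\bar\alpha$ and $b_0\circ\iota_*\overline{\beta\alpha}$ from $j_*M$ to $\omega'\boxtimes N$ have the same restriction to $X_T$. They agree by Lemma 3.1. Pushing forward and composing with the counit for $\bar f'$ gives (I5). ∎

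Theorem A(4) will hold for every $\beta$ satisfying (I5). For perfect $f$, Remark 4.2 shows that there is exactly one.

## 4. Duals of relatively perfect complexes

Let $e:E'\otimes E\to\omega_f$ be a pairing in $D(X)$. For properly supported $M$ and $\alpha:M\to E'\boxtimes N$, put
$$\Phi_e(\alpha)=\int_f e\circ(\alpha\otimes E):\quad f_*(M\otimes E)\longrightarrow N.$$
This is natural in $M$ and $N$, and obeys (I1) and (I2).

Given also $d:F'\otimes F\to\omega_g$, let $e\cdot d=\kappa\circ(e\otimes f^*d)$. It pairs $E'\otimes f^*F'$ with $E\otimes f^*F$. Rules (I1) and (I3) give
$$\Phi_{e\cdot d}=\Phi_d\circ\Phi_e.\tag{4.1}$$

Suppose instead that $f$ is proper and $e:G'\otimes G\to\omega_{gf}$. Write $m:f_*A\otimes f_*A'\to f_*(A\otimes A')$ for the canonical map. Put $e_+=t\circ f_*e\circ m:f_*G'\otimes f_*G\to\omega_g$. Naturality of $m$ and (I4) give
$$\Phi_{e_+}(f_*\alpha)=\Phi_e(\alpha)\circ g_*m.\tag{4.2}$$

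The next result is a form, with supports, of the reduction formulas of [AILN] and [ILN]. We prove it because we need the specific map $\Phi$.

**Proposition 4.1.** *Let $E$ be $f$-perfect, let $E^\vee=\mathcal Hom(E,\omega_f)$, and let $\mathrm{ev}:E^\vee\otimes E\to\omega_f$ be evaluation. Let $W$ be the image of a section of $X_T\to T$. For $M\in D_W(X_T)$ and $N\in D(T)$, the map*
$$\Phi_{\rm ev}:\operatorname{map}(M,E^\vee\boxtimes N)\longrightarrow\operatorname{map}(f_*(M\otimes E),N)$$
*is an equivalence.*

*Proof. Step 1: localization.* Both sides are exact in $N$. Given a finite open cover of $T$, the complex $N$ is a finite limit of complexes $\tau_*\tau^*N$, where $\tau:T'\to T$ runs over the intersections. For such a complex, adjunction and (I2) identify our map with the corresponding map over $T'$. So the question is local on $T$.

We may therefore assume that the map $T\to X$ given by the section lands in a small affine open $U$, lying over an affine open of $Y$. Then $M$ is the pushforward of its restriction to $U_T$. A compactification of $X$ is also one of $U$, so Lemma 3.1 and the definition of the integral let us replace $X$ by $U$. By (I5) we may also shrink $Y$.

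Thus we may assume $f=gr$, where $r:X\to V$ is a closed immersion and $V$ is a localization of $\mathbb A^n_Y$.

*Step 2: reduction to $X=V$.* The functor $r_*:D_W(X_T)\to D_{r(W)}(V_T)$ is conservative. Hence the objects $r^*M_0$, with $M_0\in D_{r(W)}(V_T)$, generate $D_W(X_T)$ under colimits. Both sides of our map take colimits in $M$ to limits, so we may assume $M=r^*M_0$.

Let $\alpha_0:M_0\to r_*E^\vee\boxtimes N$ be adjoint to $\alpha$. The composite
$$M_0\otimes r_*E\to r_*r^*M_0\otimes r_*E\xrightarrow{m}r_*(r^*M_0\otimes E)$$
is the projection isomorphism. So (4.2) identifies $\Phi_{\rm ev}(\alpha)$ with $\Phi_{{\rm ev}_+}(\alpha_0)$. By duality for $r$, the pairing $\mathrm{ev}_+$ identifies $r_*E^\vee$ with $\mathcal Hom(r_*E,\omega_g)$. We may thus replace $(X,E)$ by $(V,r_*E)$.

*Step 3: $X=V$.* Now $E$ is perfect. Hence $\alpha\mapsto\mathrm{ev}\circ(\alpha\otimes E)$ is an equivalence onto $\operatorname{map}(M\otimes E,\omega_f\boxtimes N)$. Compute the integral using the compactification $\pi:\mathbb P^n_Y\to Y$. By Lemma 3.1, it remains to show that the trace induces an equivalence
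$$\operatorname{map}(K,\omega_\pi\boxtimes N)\to\operatorname{map}(\pi_*K,N)\qquad(K\in D(\mathbb P^n_T)).$$
It suffices to check the generators $K=\mathcal O(a)\boxtimes L$. For these, the assertion is that the trace makes $\pi_*(\omega_\pi(-a))$ dual to the perfect complex $\pi_*\mathcal O(a)$. This is Serre duality. ∎

**Remark 4.2.** Suppose $f$ is perfect in (1.1). Apply the proposition to $\mathcal O_X$ and $\mathcal O_{X'}$, with $T=X'$ and $W$ the diagonal of $X'\times_{Y'}X'$. By Yoneda's lemma, (I5) determines $\Gamma_W(\beta\boxtimes\mathcal O)$ and forces it to be invertible. Pulling back to the diagonal shows that $\beta$ is unique and invertible.

From now on, $\delta_f:X\to X\times_YX$ is the relative diagonal. We regard $X\times_YX$ as $X_T$, with $T=X$ the second factor.

**Definition 4.3.** A *duality datum* for $E$ over $f$ is a pairing $e:E'\otimes E\to\omega_f$ together with a map
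$$\eta:\delta_{f*}\mathcal O_X\to E'\boxtimes E\qquad\text{such that}\qquad\Phi_e(\eta)=\mathrm{id}_E.$$
Here the source of $\Phi_e(\eta)$ is $p_{2*}(\delta_{f*}\mathcal O_X\otimes p_1^*E)=E$.

If $E$ is $f$-perfect, Proposition 4.1 gives a unique datum of the form $(\mathrm{ev},\eta_E)$. For any other datum $(e,\eta)$, let $\rho:E'\to E^\vee$ be adjoint to $e$. Then
$$(\rho\boxtimes E)\circ\eta=\eta_E,\tag{4.3}$$
because $\Phi_{\rm ev}$ sends both sides to the identity.

We now construct three operations on duality data. Write $h=gf$.

**Lemma 4.4 (product).** *Let $(e,\eta)$ be a datum for $E$ over $f$, and $(d,\zeta)$ a datum for $F$ over $g$. Let $a:X\times_YX\to X\times_ZX$ be the natural map. Define $\eta\cdot\zeta$ as the composite*
$$\begin{aligned}\delta_{h*}\mathcal O_X&\xrightarrow{a_*\eta}(E'\boxtimes E)\otimes(f\times f)^*\delta_{g*}\mathcal O_Y\\&\xrightarrow{1\otimes(f\times f)^*\zeta}(E'\otimes f^*F')\boxtimes(E\otimes f^*F).\end{aligned}$$
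*Then $(e\cdot d,\eta\cdot\zeta)$ is a datum for $E\otimes f^*F$ over $h$.*

*Proof.* The map $a$ is a base change of $\delta_g$, which explains the target of the first arrow. Let $\gamma=(f,1):X\to Y\times_ZX$. This is a map of test schemes over $Y$, and its base change along $f$ is $a$. So the target of $a_*\eta$ is also $E'\boxtimes\gamma_*E$, and (I2) gives
$$\Phi_e(a_*\eta)=\gamma_*\Phi_e(\eta)=\mathrm{id}_{\gamma_*E}.$$
On $Y\times_ZX$, let
$$\xi=(1\times f)^*\zeta\otimes p_2^*E:\quad\gamma_*E\longrightarrow F'\boxtimes(E\otimes f^*F).$$
Rules (I1) and (I2) give $\Phi_d(\xi)=\mathrm{id}$. The second arrow defining $\eta\cdot\zeta$ is $E'\boxtimes\xi$, so naturality gives $\Phi_e(\eta\cdot\zeta)=\xi$. By (4.1),
$$\Phi_{e\cdot d}(\eta\cdot\zeta)=\Phi_d(\xi)=\mathrm{id}.\qquad∎$$

**Lemma 4.5 (pushforward).** *Let $f$ be proper, and let $(e,\eta)$ be a datum for $G$ over $h$. Define*
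$$\eta_+:\delta_{g*}\mathcal O_Y\to\delta_{g*}f_*\mathcal O_X=(f\times f)_*\delta_{h*}\mathcal O_X\xrightarrow{(f\times f)_*\eta}f_*G'\boxtimes f_*G.$$
*Then $(e_+,\eta_+)$ is a datum for $f_*G$ over $g$.*

*Proof.* Apply (4.2) with $T=X$, $M=\delta_{h*}\mathcal O_X$ and $\alpha=\eta$. The map $m$ is a projection isomorphism followed by the counit $\varepsilon:f^*f_*G\to G$. With $\gamma$ as above, it is here
$$\gamma_*\mathcal O_X\otimes p_1^*f_*G=\gamma_*f^*f_*G\xrightarrow{\gamma_*\varepsilon}\gamma_*G.$$
Hence $\Phi_{e_+}((f\times1)_*\eta)=\varepsilon$. Now push forward along the map of test schemes $f:X\to Y$. Rule (I2) gives $\Phi_{e_+}((f\times f)_*\eta)=f_*\varepsilon$. By naturality in $M$, the map $\Phi_{e_+}(\eta_+)$ is the composite
$$f_*G\xrightarrow{\rm unit}f_*f^*f_*G\xrightarrow{f_*\varepsilon}f_*G,$$
which is the identity. ∎

**Lemma 4.6 (base change).** *For a Tor-independent square (1.1), let $w:X'\times_{Y'}X'\to X\times_YX$ be the induced map. If $(e,\eta)$ is a datum for $E$ over $f$, then $(\beta\circ v^*e,w^*\eta)$ is a datum for $v^*E$ over $f'$.*

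*Proof.* We have $X'\times_{Y'}X'=X\times_YX'$ and $w^*\delta_{f*}\mathcal O_X=\delta_{f'*}\mathcal O_{X'}$. Rule (I2), for the map of test schemes $v$, gives $\Phi_e(w^*\eta)=\mathrm{id}_{v^*E}$. Now apply (I5). ∎

## 5. Proof of Theorem A

### Construction

Since $X^2=(X\times X)\times_{Y\times Y}Y^2$, there is a cartesian square
$$\begin{array}{ccc}X\times_YX&\xrightarrow{i_f}&X^2\\ {\scriptstyle q_f}\downarrow&&\downarrow{\scriptstyle f^2}\\ Y&\xrightarrow{\delta_Y}&Y^2,\end{array}\qquad i_f\delta_f=\delta_X.$$
We also write $\boxtimes$ for the external product on $X^2$. For $N\in D(Y)$, (F1) gives
$$i_{f*}\big((E'\boxtimes E)\otimes q_f^*N\big)=(E'\boxtimes E)\otimes f^{2*}\delta_{Y*}N.\tag{5.1}$$
So any map $\eta:\delta_{f*}\mathcal O_X\to E'\boxtimes E$ induces
$$\Lambda_\eta(N)=i_{f*}(\eta\otimes q_f^*N):\quad\delta_{X*}f^*N\longrightarrow(E'\boxtimes E)\otimes f^{2*}\delta_{Y*}N.$$
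For $f$-perfect $E$, choose a datum $(e,\eta)$ and define
$$\operatorname{ch}_f(E)_N:\quad\mathbf H_Xf^*N\xrightarrow{\delta_X^*\Lambda_\eta(N)}E'\otimes E\otimes f^*\mathbf H_YN\xrightarrow{e\otimes1}\omega_f\otimes f^*\mathbf H_YN.\tag{5.2}$$
This is natural in $N$. By (4.3), it is independent of the datum.

### (1) Additivity

Let $\mathcal C$ be the stable ∞-category of $f$-perfect complexes. We use the Dennis trace in the following form: the assignment $E\mapsto[\mathrm{id}_E]$ defines a homomorphism from $K_0(\mathcal C)$ to $\pi_0$ of
$$\mathrm{THH}(\mathcal C)=\operatorname*{coend}_{E\in\mathcal C}\operatorname{map}(E,E).$$
See [BGT, §10], and [HNS] for the coend formulation.

Fix $N$. Proposition 4.1 and the construction $\delta_X^*\Lambda$ give maps of spectra
$$\operatorname{map}(E,F)\xleftarrow{\sim}\operatorname{map}(\delta_{f*}\mathcal O_X,E^\vee\boxtimes F)\longrightarrow\operatorname{map}(\mathbf H_Xf^*N,E^\vee\otimes F\otimes f^*\mathbf H_YN),$$
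natural in $(E,F)\in\mathcal C^{\rm op}\times\mathcal C$. The evaluations assemble into a map $\operatorname{coend}_E(E^\vee\otimes E)\to\omega_f$, adjoint to the identity transformation of $(-)^\vee$. Taking coends therefore gives
$$\mathrm{THH}(\mathcal C)\to\operatorname{map}(\mathbf H_Xf^*N,f^\dagger\mathbf H_YN).$$
It sends $[\mathrm{id}_E]$ to $\operatorname{ch}_f(E)_N$. This proves (1).

### (2) Product

Compute with the datum of Lemma 4.4, and let $N\in D(Z)$. Tensor the two arrows defining $\eta\cdot\zeta$ with $q_h^*N$, and apply $i_{h*}$.

Since $i_ha=i_f$, the first arrow becomes $\Lambda_\eta(g^*N)$. The map $i_h$ is the base change of $i_g$ along $f^2$, so $i_{h*}(f\times f)^*=f^{2*}i_{g*}$. Hence the second arrow becomes $(E'\boxtimes E)\otimes f^{2*}\Lambda_\zeta(N)$. Thus
$$\Lambda_{\eta\cdot\zeta}(N)=\big(1\otimes f^{2*}\Lambda_\zeta(N)\big)\circ\Lambda_\eta(g^*N).$$
Apply $\delta_X^*$, use $\delta_X^*f^{2*}=f^*\delta_Y^*$, and compose with $e\cdot d=\kappa\circ(e\otimes f^*d)$. The maps $e$ and $f^*\delta_Y^*\Lambda_\zeta(N)$ act on different tensor factors, so they commute. The result is (2).

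### (3) Pushforward

Compute with the datum of Lemma 4.5. Since $i_g\circ(f\times f)=f^2\circ i_h$, the map $\Lambda_{\eta_+}(N)$ is the composite
$$\begin{aligned}\delta_{Y*}g^*N\to f^2_*\delta_{X*}h^*N&\xrightarrow{f^2_*\Lambda_\eta(N)}f^2_*\big((G'\boxtimes G)\otimes h^{2*}\delta_{Z*}N\big)\\&=(f_*G'\boxtimes f_*G)\otimes g^{2*}\delta_{Z*}N.\end{aligned}$$
Apply $\delta_Y^*$, followed by the base-change transformation $b:\delta_Y^*f^2_*\to f_*\delta_X^*$. Its adjoint is $\delta_X^*$ applied to the counit $f^{2*}f^2_*\to\mathrm{id}$. This description gives two identifications.

- The first arrow followed by $b$ is adjoint to $f^\sharp$, so it equals $f_\sharp$.
- On the last term, $b$ is adjoint to the tensor product of the counits for $G'$ and $G$, so it equals $m\otimes1$.

Naturality of $b$ now yields
$$(m\otimes1)\circ\delta_Y^*\Lambda_{\eta_+}(N)=f_*\delta_X^*\Lambda_\eta(N)\circ f_\sharp.$$
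Compose with $(t\circ f_*e)\otimes1$. Since $e_+=t\circ f_*e\circ m$, this gives (3).

### (4) Base change

Compute with the datum of Lemma 4.6. Naturality of the base-change transformation $v^{2*}i_{f*}\to i_{f'*}w^*$, applied to $\eta\otimes q_f^*N$, gives a commutative square
$$\begin{array}{ccc}v^{2*}\delta_{X*}f^*N&\xrightarrow{v^{2*}\Lambda_\eta(N)}&(v^*E'\boxtimes v^*E)\otimes(f'^2)^*u^{2*}\delta_{Y*}N\\ \downarrow&&\downarrow\\ \delta_{X'*}f'^*u^*N&\xrightarrow{\Lambda_{w^*\eta}(u^*N)}&(v^*E'\boxtimes v^*E)\otimes(f'^2)^*\delta_{Y'*}u^*N.\end{array}$$
By pasting of squares, the left arrow is the base-change map $v^{2*}\delta_{X*}\to\delta_{X'*}v^*$. By pasting and compatibility with the projection formula, the right arrow is induced by $u^{2*}\delta_{Y*}\to\delta_{Y'*}u^*$.

After applying $\delta_{X'}^*$, these arrows become $v^\sharp$ and $1\otimes f'^*u^\sharp$. Composing with $\beta\circ v^*e$ gives (4).

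### (5) Linearity

The functor $L=\delta_X^*i_{f*}$ is lax symmetric monoidal, and $L(\mathcal O)=f^*\mathcal H_Y$ as algebras. Thus $L(\eta)$ is $f^*\mathcal H_Y$-linear.

The action on its source $\mathcal H_X$ is through $L(\mathcal O\to\delta_{f*}\mathcal O_X)=f^\sharp$. By the projection formula, its target is the free module $E'\otimes E\otimes f^*\mathcal H_Y$. The map $e\otimes1$ is also linear. This proves (5).

### (6) Normalization

For $f=\mathrm{id}$ and $E=\mathcal O_X$, take $e$ and $\eta$ to be identities. Then (5.2) is the identity.

Now let $f$ and $Y$ be as in (6). Then $X\times_YX$, $X^2$ and $Y^2$ are the ordinary products used in [AJL2]. Since $p_2\delta_f=\mathrm{id}$, we can define
$$\eta_0:\delta_{f*}\mathcal O_X=\delta_{f*}\omega_{p_2\delta_f}\xrightarrow{t}\omega_{p_2}\xrightarrow{\beta^{-1}}p_1^*\omega_f.$$
Here $\beta$ is flat base change of $f$ along itself. Rules (I5) and (I4) give
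$$\int_f\eta_0=\int_{p_2}t=\int_{\mathrm{id}_X}\mathrm{id}=\mathrm{id}.$$
So $\eta_0$, with the tautological pairing $\omega_f\otimes\mathcal O_X\to\omega_f$, is a datum for $\mathcal O_X$.

Let $\Gamma:X\to X\times_S^{\rm cl}Y$ be the graph of $f$. The class of [AJL2, §2.2] is $\delta_X^*$ applied to
$$\begin{aligned}\delta_{X*}f^*N&\to i_{f*}p_2^\dagger f^*N\to i_{f*}p_1^*f^\dagger N\\&\cong(1\times f)^*\Gamma_*(\omega_f\otimes f^*N)\\&\cong p_1^*\omega_f\otimes(1\times f)^*\Gamma_*f^*N\\&\cong p_1^*\omega_f\otimes f^{2*}\delta_{Y*}N.\end{aligned}$$
The first three maps give their $\mathbf a_f$, and the last two give their $\mathbf b_f$.

The first two arrows are defined there by tensoring $t$ and $\beta^{-1}$ with the pullback of $N$. Their composite is therefore $i_{f*}(\eta_0\otimes q_f^*N)$.

The remaining isomorphisms are base change, the projection formula for $\Gamma$, and base change again. By (F1), we may instead apply the projection formula for $i_f$ first and then paste the two base changes. The result is exactly (5.1). So the displayed composite is $\Lambda_{\eta_0}(N)$, and (6) follows.

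This completes the proof of Theorem A and Corollary B. ∎

## 6. Consequences and sharpness

We work in case (a), and evaluate all transformations at structure sheaves. The bivariant product is $\alpha\cdot\alpha'=\kappa\circ f^\dagger\alpha'\circ\alpha$, so transitivity reads $c_{gf}=c_f\cdot c_g$.

### The duality square

For perfect $x:X\to S$, put $\mathbb D_X=\mathcal Hom(-,\omega_x)$. Let $\mathfrak d_X:\mathcal H_X\to\mathbb D_X\mathcal H_X$ be adjoint to multiplication followed by $c_x$. The commutativity of the next square is left open in [AJL2, §4.9], even for flat maps of smooth schemes.

**Corollary C.** *Let $X\xrightarrow fY\xrightarrow yS$ be perfect maps, and put $x=yf$. The square*
$$\begin{array}{ccccc}\mathcal H_X&&\xrightarrow{\quad c_f\quad}&&f^\dagger\mathcal H_Y\\ {\scriptstyle\mathfrak d_X}\downarrow&&&&\downarrow{\scriptstyle f^\dagger\mathfrak d_Y}\\ \mathbb D_X\mathcal H_X&\xrightarrow{\mathbb D_Xf^\sharp}&\mathbb D_Xf^*\mathcal H_Y&\xleftarrow{\ \sigma\ }&f^\dagger\mathbb D_Y\mathcal H_Y\end{array}$$
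*commutes, where $\sigma$ is adjoint to evaluation followed by $\kappa$. If $Y$ is essentially smooth over $S$, then $c_f$ is the only $f^*\mathcal H_Y$-linear map with $c_f\cdot c_y=c_x$.*

*Proof.* Let $\mu:\mathcal H_X\otimes f^*\mathcal H_Y\to\mathcal H_X$ be the action. The route through $\mathfrak d_X$ is adjoint to $c_x\circ\mu$. By Theorem A(5), the other route is adjoint to $(c_f\cdot c_y)\circ\mu$. These agree by Corollary B.

This argument applies to any linear map satisfying the stated identity. If $Y$ is essentially smooth, then $\mathcal H_Y$ is perfect, so $\sigma$ is invertible. Also $\mathfrak d_Y$ is invertible [AJL2, Theorem 4.8]. The square then determines its top arrow. ∎

### Riemann–Roch formulas

If $f$ is perfect and $F$ is $y$-perfect, Theorem A(2) gives the Verdier–Riemann–Roch formula
$$\operatorname{ch}_{yf}(f^*F)=c_f\cdot\operatorname{ch}_y(F).$$
Over a field, $F$ can be any bounded coherent complex on an arbitrarily singular $Y$.

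If $f$ is also proper, $t\circ f_*c_f$ induces $f_!:H^*(X,\mathcal H_X)\to H^*(Y,\mathcal H_Y)$. For a perfect complex $E$, put $\operatorname{ch}(E)=\operatorname{ch}_{\rm id}(E)(1)$. Part (2) gives $\operatorname{ch}_f(E)=c_f\circ\operatorname{ch}_{\rm id}(E)$. Part (3) then gives
$$\operatorname{ch}(f_*E)=f_!\operatorname{ch}(E).$$

### Regular immersions

Let $S$ and $Y$ be affine, and let $f:X\to Y$ be cut out by a regular sequence $z_1,\dots,z_r$. Then $f$ is the Tor-independent base change of the zero section $s$ of $p:\mathbb A^r_S\to S$ along $(z_1,\dots,z_r)$.

We have $\omega_s\cong\mathcal O_S[-r]$ and $\mathcal H_{\mathbb A^r_S}\cong\bigoplus_a\Omega^a[a]$. So $c_s(1)=\lambda\otimes dx_1\wedge\dots\wedge dx_r$ for some $\lambda\in H^r(\omega_s)$. Since $c_s\cdot c_p=1$, the element $\lambda$ is a generator. Base change gives
$$c_f(1)=\beta(\lambda)\otimes dz_1\wedge\dots\wedge dz_r,$$
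and $\beta(\lambda)$ generates $H^r(\omega_f)$ by Remark 4.2. This is the familiar form of the local cycle class.

### Perfectness cannot be dropped

Let $S=\operatorname{Spec}\Bbbk$ for a field $\Bbbk$. Let $Y=\operatorname{Spec}\Bbbk[\epsilon]/(\epsilon^2)$, with structure map $y$ and closed point $s:S\to Y$.

By [AJL2, Example 2.6], $c_y$ factors through $\mathcal O_Y$ and sends $1$ to the trace form in $\omega_y=\operatorname{Hom}_\Bbbk(\mathcal O_Y,\Bbbk)$. That form is $2\epsilon\ell$, where $\ell(a+b\epsilon)=b$. So $c_y$ factors through multiplication by $\epsilon$, and $s^*c_y=0$.

Hence $\alpha\cdot c_y=0$ for every $\alpha:\mathcal H_S\to s^\dagger\mathcal H_Y$, whereas $c_{ys}=c_{\rm id}=1$. Therefore the fundamental class has no transitive extension that includes the non-perfect map $s$.
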